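\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\eqC}{\equiv^{\mathbb{C}}_M}
\newcommand{\res}{\upharpoonright}

\title[Hyperfiniteness for Cohen generics]{A direct proof of hyperfiniteness for Cohen generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the relation $M[x]=M[y]$, on the Cohen reals over a countable transitive model $M$, is hyperfinite. A Baire category argument covers any locally finite Borel graph, on a comeager set, by two finite equivalence relations. Iterating it produces a witness to hyperfiniteness directly.
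\end{abstract}

\maketitle

\section{Introduction}

Fix a countable transitive model $M$ of $\mathsf{ZFC}$ (a large finite fragment will do), and let $\CM\subseteq 2^\omega$ be the $G_\delta$ set of Cohen reals over $M$. For $x,y\in\CM$, put
\[
    x\eqC y \quad\Longleftrightarrow\quad M[x]=M[y].
\]
Clemens, Coskey and Dworetzky \cite{CCD} observed that this relation is not smooth. Call an equivalence relation \emph{finite} if its classes are finite, and \emph{hyperfinite} if it is the union of an increasing sequence of finite Borel equivalence relations. Smythe \cite{Smythe22} proved that $\eqC$ is an increasing union of hyperfinite relations, and asked whether it is itself hyperfinite. The corresponding question has a positive answer for Prikry forcing \cite{CS}, for Sacks, Miller and Laver forcing \cite{DeBondt}, and for Mathias forcing \cite{Weltsch}. The Cohen case was settled in Smythe's recent note \cite{Smythe26}, which presents an argument found by GPT-6 at the prompting of Vidny\'anszky.

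\begin{theorem}[\cite{Smythe26}]\label{thm:main}
The relation $\eqC$ on $\CM$ is hyperfinite.
\end{theorem}

The proof in \cite{Smythe26} rests on four quoted theorems. Those of Vop\v{e}nka--H\'ajek and Maharam--Stone realize $\eqC$ by a group action. The generic bound on asymptotic separation index \cite[Theorem 4.8(b)]{CJMST} is then used to build a hyperfinite subrelation of index at most two. Finally, hyperfiniteness passes to finite index extensions \cite[Proposition 1.3(vii)]{JKL}.

The proof given here quotes none of these, and needs only textbook facts about forcing and Borel sets. The forcing theorem exhibits $\eqC$ as an increasing union of locally finite graphs $G_n$. We cover each $G_n$ by two finite equivalence relations $F_n$ and $L_{n+1}$, both containing $L_n$. An edge of $G_n$ which is missed by $F_n$ is thus caught by $L_{n+1}$, and so lies in every later $F_m$. This already gives hyperfiniteness, with no subrelation of finite index in between.

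Several ideas are borrowed. Applying a Baire category result inside $M$ at each step of a recursion run outside $M$ is the strategy of \cite{Smythe22,Smythe26}, and \cite{Smythe26} also carries a finite relation from each step to the next. Our covering lemma, which we prove in full, is a version for edges of the generic vertex partitions of Conley and Miller \cite{CM} and of Conley, Jackson, Marks, Seward and Tucker-Drob \cite[Theorem 4.8(b)]{CJMST}. Its proof combines the usual construction for generic hyperfiniteness \cite[Theorem 12.1]{KM} with the familiar device of sorting layers by parity. Obtaining hyperfiniteness from finite relations which separate each related pair only finitely often is the method of Gao and Jackson \cite{GJ}; see also \cite[\S7]{CJMST}. The main simplification is that the relations $L_n$ achieve this with no geometry.

\subsection*{AI disclosure:} This note, including its argument, was produced by the AI system Claude.

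\section{Names and Borel codes}

By a \emph{graph} we mean a symmetric relation $G$ on $2^\omega$, with loops allowed. It is \emph{locally finite} if every point has finitely many neighbors. We write $G\res D$ for $G\cap D^2$, and $[s]$ for the basic open set determined by $s\in 2^{<\omega}$. Cohen forcing $\mathbb{C}$ is $2^{<\omega}$, ordered by extension.

We use the same letter for the interpretations of a Borel code in $M$ and in the universe $\mathbf{V}$. By Solovay's characterization of Cohen reals \cite[\S II.2]{Solovay}, if $M$ satisfies that $D$ is a comeager Borel set, then $\CM\subseteq D$ in $\mathbf{V}$.

\begin{lemma}\label{lem:absolute}
For Borel sets coded in $M$, the following statements are absolute between $M$ and $\mathbf{V}$: ``$R$ is a locally finite graph'', ``$R$ is a finite equivalence relation'', ``$R\subseteq S$'', and ``$R\res D\subseteq S\cup T$''.
\end{lemma}

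\begin{proof}
Each is $\Pi^1_1$ in the codes, so Mostowski's absoluteness theorem \cite[Theorem 25.4]{Jech} applies. For finiteness, say that there is no point $x$ and injective sequence $(y_j)_{j\in\omega}$ with $xRy_j$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:graphs}
There are locally finite Borel graphs $G_0\subseteq G_1\subseteq\cdots$, each coded in $M$, such that $\eqC$ equals $\bigcup_n G_n\res\CM$.
\end{lemma}

\begin{proof}
In $\mathbf{V}$, list the subsets of $2^{<\omega}\times\omega$ which belong to $M$ as $a_0,a_1,\ldots$. Each determines a Borel function $f_i:2^\omega\to2^\omega$, coded in $M$, by
\[
    f_i(x)(m)=1\quad\Longleftrightarrow\quad \exists \ell\ (x\res\ell,m)\in a_i.
\]
Let $x\in\CM$. Every $f_i(x)$ lies in $M[x]$. Conversely, if $y\in 2^\omega\cap M[x]$ has the name $\tau\in M$, then the forcing theorem gives $y=f_i(x)$, where $a_i=\{(p,m):p\Vdash\tau(\check m)=\check 1\}$. For $x,y\in\CM$, we have $M[x]=M[y]$ exactly when $y\in M[x]$ and $x\in M[y]$. So we may take
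\[
    G_n=\{(x,y):\exists i,j<n\ (y=f_i(x)\text{ and }x=f_j(y))\},
\]
a graph in which each point has at most $n$ neighbors.
\end{proof}

\section{Generic covering by two finite relations}

The next lemma is a theorem of $\mathsf{ZFC}$ and does not involve $M$. The sets in its proof are Borel by the Luzin--Novikov theorem \cite[Theorem 18.10]{Kechris}: a Borel set with countable sections has a Borel projection.

\begin{lemma}\label{lem:cover}
Let $G$ be a locally finite Borel graph and $L$ a finite Borel equivalence relation on $2^\omega$. There are finite Borel equivalence relations $S_0,S_1\supseteq L$ on $2^\omega$ and a comeager Borel set $D$ such that $G\res D\subseteq S_0\cup S_1$.
\end{lemma}

\begin{proof}
List the basic open sets as $V_0,V_1,\ldots$ so that each occurs with both an even and an odd index. We construct finite Borel equivalence relations $L=R_0\subseteq R_1\subseteq\cdots$ and Borel sets $U_k$, with $U_k$ non-meager in $V_k$, such that
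\begin{equation}\label{eq:absorb}
    \text{if $x\in U_k$, then every edge of $G$ meeting $[x]_{R_k}$ lies in $R_{k+1}$.}\tag{$*$}
\end{equation}

Given $R_k$, let $N(x)$ be the union of $[x]_{R_k}$ and all $R_k$-classes joined to it by an edge of $G$. These sets are finite, and $y\in N(x)$ if and only if $x\in N(y)$. So for each $x$, only finitely many $y$ satisfy $N(x)\cap N(y)\neq\emptyset$. Hence the Borel sets
\[
    \{x\in[s]: N(x)\cap N(y)=\emptyset\text{ for all }y\in[s]\setminus\{x\}\},\qquad s\in2^{<\omega},
\]
cover $2^\omega$. By the Baire category theorem one of them is non-meager in $V_k$; call it $U_k$. The sets $N(x)$, for $x\in U_k$, are pairwise disjoint finite unions of $R_k$-classes. Form $R_{k+1}$ by making each of them a single class and keeping all other classes. Then \eqref{eq:absorb} holds.

Now sort the edges of $G$ by the parity of the step at which they are absorbed. For $i\in\{0,1\}$, with congruences taken modulo $2$, let
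\[
    H_i=L\cup\bigcup_{k\equiv i}\bigl(G\cap(R_{k+1}\setminus R_k)\bigr)
    \qquad\text{and}\qquad
    D_i=\bigcup_{k\equiv i}U_k.
\]
Each $D_i$ is Borel and non-meager in every basic open set, hence comeager. Let $D=D_0\cap D_1$.

\begin{claim}
For $x\in D$ and $i\in\{0,1\}$, the $H_i$-component of $x$ is finite.
\end{claim}

Choose $k\not\equiv i$ with $x\in U_k$. No edge of $L$ leaves the finite set $[x]_{R_k}$, as $L\subseteq R_k$. An edge of $G$ which leaves it lies in $R_{k+1}\setminus R_k$ by \eqref{eq:absorb}, and so in no other $R_{j+1}\setminus R_j$. Thus no edge of $H_i$ leaves $[x]_{R_k}$, which proves the claim.

Let $xS_iy$ if $xLy$ or if $x$ and $y$ lie in the same finite $H_i$-component. Since $H_i$-components are unions of $L$-classes, $S_i$ is a finite Borel equivalence relation containing $L$. By \eqref{eq:absorb}, an edge of $G\res D$ lies in some $R_k$. It therefore lies in some $H_i$, and then in $S_i$ by the claim.
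\end{proof}

\section{Proof of hyperfiniteness}

By Lemma \ref{lem:graphs}, Theorem \ref{thm:main} is a special case of the following.

\begin{theorem}\label{thm:general}
Let $G_0\subseteq G_1\subseteq\cdots$ be locally finite Borel graphs, each coded in $M$. If $E=\bigcup_n G_n\res\CM$ is an equivalence relation on $\CM$, then it is hyperfinite.
\end{theorem}

This also contains \cite[Theorem 4.1]{Smythe26}, where $E$ is the restriction to $\CM$ of the orbit relation of a countable group of meager-class preserving Borel bijections, each coded in $M$. For that, let $G_n$ be the union of the graphs of the first $n$ group elements and their inverses.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By recursion in $\mathbf{V}$, we choose finite Borel equivalence relations $L_n$ and $F_n$ on $2^\omega$, each coded in $M$. Let $L_0$ be equality. Given $L_n$, apply Lemma \ref{lem:cover} inside $M$ to $G_n$ and $L_n$, and call the two resulting relations $F_n$ and $L_{n+1}$. Lemma \ref{lem:absolute} transfers the hypotheses to $M$ and the properties of these relations back to $\mathbf{V}$. The comeager set obtained in $M$ contains $\CM$ when interpreted in $\mathbf{V}$. Thus, in $\mathbf{V}$,
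\[
    L_n\subseteq F_n\cap L_{n+1}
    \qquad\text{and}\qquad
    G_n\res\CM\subseteq F_n\cup L_{n+1}.
\]
Each step uses only the codes for $G_n$ and $L_n$, so none of the sequences needs to belong to $M$.

\begin{claim}
If $xEy$, then $xF_my$ for all sufficiently large $m$.
\end{claim}

If $(x,y)$ lies in some $L_n$, then it lies in $L_m\subseteq F_m$ for all $m\geq n$. If it lies in no $L_n$, then the second inclusion puts it in $F_m$ whenever it is in $G_m$, and so for all large $m$. This proves the claim.

It follows that $E$ is the increasing union of the finite Borel equivalence relations
\[
    E_n=E\cap\bigcap_{m\geq n}F_m.\qedhere
\]
\end{proof}

\end{document}
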